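\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\gen}{\langle\T\rangle}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\cof}{\rightarrowtail}
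\newcommand{\fib}{\twoheadrightarrow}
\newcommand{\we}{\xrightarrow{\sim}}

\title{Model structures on pro-categories\\ without cofibrancy or enrichment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blom and Moerdijk construct ``profinite'' versions of a simplicial model category whose objects are all cofibrant. For an arbitrary model category, we give a necessary and sufficient condition for the corresponding model structure to exist, and another for it to present the expected $\infty$-categorical pro-completion. We verify these conditions for large classes of model categories, and show that the unconditional statement is false, even for proper simplicial model categories. We also prove that the pro-category of every small weak fibration category presents the pro-completion of its underlying $\infty$-category, with no admissibility hypothesis.
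\end{abstract}

\tableofcontents

\section{Introduction}

Morel's model category of pro-$p$ spaces \cite{Mor96} and Quick's model category of profinite spaces \cite{Qui08} are instances of a construction of Blom and Moerdijk. Its input is a simplicial model category $\E$ with all objects cofibrant, a small full subcategory $\C$ closed under finite limits and finite cotensors, and a collection $\T$ of fibrant objects of $\C$. Its output \cite[Theorem 1.1]{BM20} is a model structure on $\Pro(\C)$ whose weak equivalences are detected by mapping into $\T$, together with a Quillen pair $\E\rightleftarrows\Pro(\C)$. Under closure hypotheses on $\T$, the underlying $\infty$-category is the pro-completion of the one spanned by $\T$. The assumptions on $\E$ exclude dendroidal sets, which were treated separately in \cite{BM21,BM23}.

We drop these assumptions and determine what has to replace them. Let $\E$ be any model category, $\C\subseteq\E$ a small full subcategory closed under finite limits, and $\T$ any collection of fibrant objects of $\C$. Let $\gen$ be the closure of $\T$ under finite limits and retracts in the underlying $\infty$-category $\E_\infty$. A \emph{test object} is a fibrant object of $\C$ that lies in $\gen$, and a \emph{test fibration} is a fibration between test objects. A pro-object $X=\{c_i\}$ determines the left exact functor
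\[ hX=\colim_i\Map_{\E_\infty}(c_i,-) \]
on $\gen$, which gives a functor $h\colon\Pro(\C)\to\Pro(\gen)$. The maps inverted by $h$ are the \emph{$\T$-local equivalences}; they are detected by evaluating at the objects of $\T$. Consider the following conditions, in which $s$ ranges over the test objects and $a$ over the objects of $\E/s$ whose domain lies in $\gen$.
\begin{enumerate}[(A)]
\item For every map $c\to s$ in $\C$ and every morphism $\alpha\colon c\to a$ in $\Ho(\E/s)$, there is a factorization $c\to t\fib s$ in $\C$ through a test fibration such that $\alpha$ factors through $c\to t$ in $\Ho(\E/s)$.
\item The object $a$ is a retract in $\Ho(\E/s)$ of a test fibration $t\fib s$.
\end{enumerate}
Neither condition mentions pro-objects.

\begin{theorem}\label{thm:main}
The category $\Pro(\C)$ has a model structure whose weak equivalences are the $\T$-local equivalences and whose fibrations are generated by the test fibrations if and only if \textup{(A)} holds. In that case:
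\begin{enumerate}[(1)]
\item The model structure is fibrantly generated and $\E\rightleftarrows\Pro(\C)$ is a Quillen pair. Both are simplicial if $\E$ is simplicial and $\C$ is closed under finite cotensors.
\item The functor $h$ induces an equivalence $\Pro(\C)_\infty\simeq\Pro(\gen)$ if and only if \textup{(B)} holds.
\item If \textup{(B)} holds, then the left derived functor of $\E\to\Pro(\C)$ is the $\infty$-categorical completion $e\mapsto\Map_{\E_\infty}(e,-)|_{\gen}$. Moreover, the cofibrant objects of $\Pro(\C)$ are closed under cofiltered limits and include the objects of $\C$ that are cofibrant in $\E$.
\end{enumerate}
\end{theorem}

In practice the two conditions can be checked for all $\T$ at once.

\begin{theorem}\label{thm:cases}
Conditions \textup{(A)} and \textup{(B)} hold for every $\T$ in each of the following cases.
\begin{enumerate}[(a)]
\item The fibrant objects of $\C$ have path objects in $\C$, and all objects of $\C$ are cofibrant.
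\item The fibrant objects of $\C$ have path objects in $\C$, and $\E$ has a cofibrant replacement functor which is left Quillen and whose right adjoint preserves $\C$.
\item $\E$ is the category of presheaves on a small category with finite hom sets, each representable has finitely many subobjects, the cofibrations are the monomorphisms, and $\C$ consists of the lean presheaves. Here $\Pro(\C)$ is the category of presheaves of profinite sets.
\end{enumerate}
If $\E$ is left proper, then for any $\C$ and $\T$ both conditions hold after enlarging $\C$ to a suitable small subcategory.
\end{theorem}

Case (a) already contains \cite[Theorem 1.1]{BM20}. It needs no enrichment, and it identifies the underlying $\infty$-category with no closure hypothesis on $\T$. Case (b) covers dendroidal sets and projective model structures on finite diagrams of simplicial sets.

One would like to omit (A) and (B) altogether, but this is impossible. Proposition~\ref{prop:counter} gives a proper simplicial model category for which no model structure as in \cite[Theorem 1.1]{BM20} exists, whatever its fibrations, and whether the mapping spaces are taken to be strict or derived. Furthermore, (A) and (B) are necessary not only for our choice of generators, but for any model structure with the expected properties whose two generating sets consist of maps in $\C$ (Proposition~\ref{prop:necessary}). We do not claim necessity beyond that.

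\paragraph{Relation to earlier work.}
Barnea and Schlank \cite{BS16} put a model structure on the pro-category of a small weak fibration category that is \emph{pro-admissible}, meaning that the maps isomorphic to levelwise weak equivalences satisfy two out of three. Barnea, Harpaz and Horel \cite{BHH17} identified its underlying $\infty$-category. Our existence and comparison proofs only use that $\E$ is a weak fibration category, so we may take $\E=\C$ and obtain the following.

\begin{theorem}\label{thm:BS}
For every small weak fibration category $\C$, the category $\Pro(\C)$ has a fibrantly generated model structure whose fibrations are generated by the fibrations between fibrant objects of $\C$, and whose weak equivalences are the maps inverted by $\Pro(\C)\to\Pro(\C_\infty)$. This functor induces an equivalence $\Pro(\C)_\infty\simeq\Pro(\C_\infty)$.
\end{theorem}

The generating sets differ from those of \cite{BS16}, where all (trivial) fibrations of $\C$ are used. Barnea and Schlank remark in \cite[\S4]{BS16} that they know of no relative category which fails to be pro-admissible. Example~\ref{ex:admissible} gives a small weak fibration category of this kind.

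For a proper simplicial model category, Christensen and Isaksen \cite[Theorem 4.4]{CI04} localize the large category $\Pro(\E)$ at a set of fibrant objects. Without properness, general localization theorems such as those of Henry \cite{Hen20} produce semi-model structures; all model structures in this paper satisfy Quillen's axioms. Conditions (A) and (B) are modelled on the approximation properties of Waldhausen \cite{Wal85} and Cisinski \cite[\S7.6]{Cis19}, and our generating trivial fibrations come from a solution set argument in the style of J.~Smith. Case (b) of Theorem~\ref{thm:cases} abstracts the device, used in \cite{BM21}, of multiplying by a degreewise finite resolution of the point.

\paragraph{Overview of the paper.}
As in \cite{BM20}, the arguments are written for ind-categories. After the preliminaries of Section~\ref{sec:prelim}, we construct the model structure in Section~\ref{sec:ind}, identify its underlying $\infty$-category in Section~\ref{sec:infty}, and relate it to $\E$ in Section~\ref{sec:quillen}. In Section~\ref{sec:pro} we dualize and give criteria for (A) and (B), which are applied to presheaves in Section~\ref{sec:presheaves}. Section~\ref{sec:counter} contains the counterexamples.

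\section{Preliminaries}\label{sec:prelim}

Throughout, ``small'' means essentially small, and ``simplicial'' refers to the Kan--Quillen model structure. Filtered diagrams are indexed by directed posets whenever this is convenient.

\subsection{Weak cofibration categories}

A \emph{weak cofibration category} \cite{BS16} is a finitely cocomplete category $\E$ with subcategories of cofibrations and of weak equivalences, both containing the isomorphisms. One requires that the weak equivalences satisfy two out of three, that cofibrations and trivial cofibrations are stable under pushout, and that every map factors as a cofibration followed by a weak equivalence. The dual notion is that of a \emph{weak fibration category}. Any model category is both. If $\E$ is a weak cofibration category, then so is $s/\E$ for any object $s$.

We write $\E_\infty$ for the $\infty$-categorical localization at the weak equivalences, and usually omit the functor $\E\to\E_\infty$ from the notation. We assume that $\E_\infty$ is locally small, which is automatic if $\E$ is small or a model category. We use the following facts, dual to \cite[Proposition 7.5.6, Theorem 7.5.18 and Corollary 7.6.13]{Cis19}.
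\begin{enumerate}
\item[(F1)] The inclusion of the cofibrant objects into $\E$ induces an equivalence of localizations. The $\infty$-category $\E_\infty$ has finite colimits. The functor $\E\to\E_\infty$ preserves the initial object, and pushouts of spans of cofibrant objects in which one leg is a cofibration.
\item[(F2)] If $s$ is cofibrant, then $(s/\E)_\infty\to(\E_\infty)_{s/}$ is an equivalence.
\end{enumerate}

\subsection{Ind-categories}

Let $\C$ be a small category with finite colimits. Then $\Ind(\C)$ is locally finitely presentable, its arrow category is $\Ind(\C^{[1]})$, and $\C\to\Ind(\C)$ preserves finite colimits. An ind-object is a filtered colimit of objects of a full subcategory $\mathbf D\subseteq\C$ exactly when every map into it from an object of $\C$ factors through an object of $\mathbf D$. Such ind-objects are therefore closed under filtered colimits and retracts.

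For a small $\infty$-category $\A$ with finite colimits, $\Ind(\A)$ is the $\infty$-category of left exact presheaves of spaces on $\A$ \cite[\S5.3.5]{Lur09}. It agrees with the previous notion if $\A$ is an ordinary category. We regard $\A$ as a full subcategory of $\Ind(\A)$, closed under finite colimits.

For objects $x$ and $y$ under an object $w$ of an $\infty$-category, $[x,y]_w$ denotes the set of homotopy classes of maps $x\to y$ in the $\infty$-category of objects under $w$. If $a\to b$ is a map in $\A$ and $\{F_i\}$ is a filtered diagram in $\Ind(\A)$ under $a$, then compactness of $a$ and $b$ gives
\begin{equation}\label{eq:compact}
[b,\colim_i F_i]_a\cong\colim_i\,[b,F_i]_a .
\end{equation}

The next two lemmas are standard. Both rest on the fact that a map of spaces $K\to L$ is an equivalence if $K\to K^{\partial\Delta^n}\times_{L^{\partial\Delta^n}}L$ is surjective on $\pi_0$ for every $n\geq0$.

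\begin{lemma}\label{lem:whitehead}
A map $F\to G$ in $\Ind(\A)$ is an equivalence if $[b,F]_a\to[b,G]_a$ is surjective for every $a\to b$ in $\A$ and every $a\to F$.
\end{lemma}

\begin{proof}
Take $a=b\otimes\partial\Delta^n$ and apply the fact above to $F(b)\to G(b)$.
\end{proof}

\begin{lemma}[{cf.~\cite[\S7.6]{Cis19}}]\label{lem:approx}
Let $\Phi$ be a conservative functor between finitely cocomplete $\infty$-categories that preserves finite colimits. Suppose that every map $\Phi x\to y$ is equivalent under $\Phi x$ to the image of a map $x\to x'$. Then $\Phi$ is an equivalence.
\end{lemma}

\begin{proof}
Taking $x$ initial shows that $\Phi$ is essentially surjective. Now let $x$ and $y$ be objects under $w$, and let $\psi\colon\Phi x\to\Phi y$ be a map under $\Phi w$. The map $(\psi,\id)\colon\Phi(x\sqcup_wy)\to\Phi y$ comes from a map $x\sqcup_wy\to z$. By conservativity $y\to z$ is invertible, and $x\to z\simeq y$ is a preimage of $\psi$. Thus $[x,y]_w\to[\Phi x,\Phi y]_{\Phi w}$ is surjective. Taking $w=x\otimes\partial\Delta^n$ shows that $\Phi$ is fully faithful.
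\end{proof}

\section{The completed model structure on \texorpdfstring{$\Ind(\C)$}{Ind(C)}}\label{sec:ind}

In Sections~\ref{sec:ind}--\ref{sec:quillen} we fix a weak cofibration category $\E$, a small full subcategory $\C$ closed under finite colimits, and a collection $\T$ of cofibrant objects of $\C$. Let $\A\subseteq\E_\infty$ be the closure of $\T$ under finite colimits and retracts. A \emph{test object} is a cofibrant object of $\C$ that lies in $\A$. We write $I$ for the set of \emph{test cofibrations}, that is, cofibrations between test objects. By (F1), the initial object is a test object, and the pushout of a test cofibration along a map to a test object is a test cofibration.

For $e\in\E$, let $he\in\Ind(\A)$ be the presheaf $\Map_{\E_\infty}(-,e)|_\A$. The restriction of this functor to $\C$ extends to a functor
\[h\colon\Ind(\C)\to\Ind(\A)\]
that preserves filtered colimits. A map in $\Ind(\C)$ is a \emph{weak equivalence} if $h$ inverts it. If $s$ is a test object and $a,e\in s/\E$ with $a$ in $\A$, then (F2) identifies $[a,he]_s$ with the set of morphisms $a\to e$ in $\Ho(s/\E)$.

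\begin{definition}\label{def:AB}
The conditions of the introduction take the following dual form. Here $s$ ranges over the test objects and $a$ over $\A_{s/}$.
\begin{enumerate}[(A)]
\item For every $s\to c$ in $\C$ and $\alpha\in[a,hc]_s$, there is a factorization $s\cof t\to c$ through a test cofibration such that $\alpha$ lifts to $[a,t]_s$.
\item The object $a$ is a retract in $\Ho(\A_{s/})$ of a test cofibration $s\cof t$.
\end{enumerate}
\end{definition}

By \eqref{eq:compact}, condition (A) implies the same statement with $c$ replaced by any object of $\Ind(\C)$.

A \emph{ladder} is a sequence $f_0\to f_1\to\cdots$ of test cofibrations $f_n\colon s_n\cof t_n$ in which all the maps $s_n\to s_{n+1}$ and $s_{n+1}\cup_{s_n}t_n\to t_{n+1}$ are cofibrations. Its colimit $s_\infty\to t_\infty$ in $\Ind(\C)$ is a relative $I$-cell complex, with stages $s_\infty\cup_{s_n}t_n$. Let $J$ be the set of those colimits of ladders that are weak equivalences.

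\begin{theorem}\label{thm:ind}
There is a model structure on $\Ind(\C)$ with the above weak equivalences and with $I$ as generating cofibrations if and only if \textup{(A)} holds. In that case $J$ is a set of generating trivial cofibrations.
\end{theorem}

Following \cite{BM20}, we call this the \emph{completed model structure}. We prepare the proof with five lemmas. Let $\cL$ be the class of arrows of $\Ind(\C)$ that are filtered colimits of test cofibrations. It is closed under filtered colimits and retracts.

\begin{lemma}\label{lem:cells}
\leavevmode
\begin{enumerate}[(i)]
\item If $X$ is a filtered colimit of test objects, then every $I$-cofibration $X\to Y$ lies in $\cL$. In particular, $I$-cofibrant objects are filtered colimits of test objects.
\item If $X\to Y$ lies in $\cL$ and $X\to s$ is a map to a test object, then $s\to s\cup_XY$ is a filtered colimit of test cofibrations with domain $s$. This applies in particular when $X=s$.
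\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to treat relative cell complexes, which we do by transfinite induction. The identity of $X$ lies in $\cL$, and limit stages are filtered colimits. Suppose that $X\to Y$ is the colimit of test cofibrations $s_i\cof t_i$, and attach a test cofibration $s\cof t$ along a map $s\to Y$. This map factors through some $t_{i_0}$. Then $X\to Y\cup_st$ is the colimit of the test cofibrations $s_i\cof t_i\cup_st$ for $i\geq i_0$.

For (ii), with the same notation, $s\cup_XY=\colim_i s\cup_{s_i}t_i$.
\end{proof}

\begin{lemma}\label{lem:A}
The following are equivalent:
\begin{enumerate}[(i)]
\item condition \textup{(A)};
\item every map with the right lifting property with respect to $I$ is a weak equivalence;
\item every map $s\to X$ from a test object to an object of $\Ind(\C)$ factors as a map in $\cL$ followed by a weak equivalence.
\end{enumerate}
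\end{lemma}

\begin{proof}
Assume (A), and let $p\colon X\to Y$ have the right lifting property with respect to $I$. We apply Lemma~\ref{lem:whitehead} to $hp$. Let $a\to b$ and $a\to hX$ be given. By (A) for the initial test object, we may assume that $a\to hX$ is a composite $a\to s\to hX$, where $s$ is a test object and the second map comes from $\Ind(\C)$. Put $b'=s\sqcup_ab$, so that $[b,-]_a=[b',-]_s$ on objects under $s$. By (A), any class in $[b',hY]_s$ lifts to $[b',t]_s$ for some factorization $s\cof t\to Y$. The map $t\to Y$ lifts to $X$ under $s$, so the class lifts to $[b',hX]_s$. This proves (ii).

The small object argument and Lemma~\ref{lem:cells}(i) show that (ii) implies (iii). Finally, (iii) implies (A) by Lemma~\ref{lem:cells}(ii) and \eqref{eq:compact}.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $f\colon X\to Y$ be a directed colimit of test cofibrations $s_i\cof t_i$. Then $f$ is a weak equivalence if and only if for every $i$ there is a $j\geq i$ such that $t_i\to t_j$ factors through $s_j\to t_j$ in $\Ho(s_i/\E)$.
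\end{lemma}

\begin{proof}
If $f$ is a weak equivalence, then by \eqref{eq:compact} the map
\[\colim_{j\geq i}\,[t_i,s_j]_{s_i}\to\colim_{j\geq i}\,[t_i,t_j]_{s_i}\]
is bijective. A preimage of the class of $\id_{t_i}$ gives the factorization.

Conversely, let $a\to b$ in $\A$, a map $a\to hX$ and $\beta\in[b,hY]_a$ be given. For large $i$, the map $a\to hX$ factors through $s_i$ and $\beta$ comes from $[b,t_i]_a$. The factorization under $s_i$ is in particular one under $a$, so $\beta$ lifts to $[b,hX]_a$. Now apply Lemma~\ref{lem:whitehead}.
\end{proof}

The next lemma replaces the deformation retraction argument of \cite[\S3]{BM20}, which needs all objects to be fibrant. The pushouts in it need not be homotopy pushouts.

\begin{lemma}\label{lem:pushout}
If $f\colon X\to Y$ is a weak equivalence in $\cL$, then every pushout $X'\to Y'$ of $f$ is a weak equivalence.
\end{lemma}

\begin{proof}
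Write $f$ as a directed colimit of test cofibrations $s_i\cof t_i$. Let $i\leq j$ be as in Lemma~\ref{lem:criterion}, and let $s_j\to c$ be any map in $\C$. We claim that
\begin{equation}\label{eq:claim}
c\cup_{s_i}t_i\to c\cup_{s_j}t_j\quad\text{factors through $c$ in }\Ho(c/\E).
\end{equation}
Choose factorizations $s_i\cof u\we s_j$ and $u\cup_{s_i}t_i\cof v\we t_j$ in $\E$. Then $t_i\to v$ factors through $u\to v$ in $\Ho(s_i/\E)$. By (F1), it does so in the homotopy category of cofibrant objects of $s_i/\E$. The functor $P=c\cup_{s_i}-\colon s_i/\E\to c/\E$ preserves trivial cofibrations, so by Brown's lemma it preserves weak equivalences between cofibrant objects. Hence $Pt_i\to Pv$ factors through $Pu\to Pv$ in $\Ho(c/\E)$. The composite $Pu\to Pv\to c\cup_{s_j}t_j$ factors through $c$ already in $c/\E$, which proves the claim.

Now let $a\to b$ in $\A$, a map $a\to hX'$ and $\beta\in[b,hY']_a$ be given. Since $Y'=\colim_iX'\cup_{s_i}t_i$, the class $\beta$ comes from $[b,h(X'\cup_{s_i}t_i)]_a$ for some $i$. Choose $j$ for this $i$, and write $X'$ as a filtered colimit of objects of $\C$ under $s_j$. For a sufficiently late term $c$, the map $a\to hX'$ factors through $hc$ and $\beta$ comes from $[b,h(c\cup_{s_i}t_i)]_a$. The map $c\cup_{s_i}t_i\to Y'$ factors through $c\cup_{s_j}t_j$. Since $h$ inverts the weak equivalences of $\E$, it follows from \eqref{eq:claim} that $\beta$ comes from $[b,hc]_a$, and hence from $[b,hX']_a$. Lemma~\ref{lem:whitehead} finishes the proof.
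\end{proof}

\begin{lemma}\label{lem:ladder}
Assume \textup{(A)}. Every map of arrows from a test cofibration $f_0$ to a weak equivalence $p\colon X\to Y$ factors through a member of $J$.
\end{lemma}

\begin{proof}
We extend $f_0$ to a ladder over $p$. Suppose that $f_n\to p$ has been constructed. As $p$ is a weak equivalence, the map $t_n\to Y$ lifts to a class in $[t_n,hX]_{s_n}$. By (A), this class lifts to some $\varphi\in[t_n,s_{n+1}]_{s_n}$ for a factorization $s_n\cof s_{n+1}\to X$ through a test cofibration.

Put $u=s_{n+1}\cup_{s_n}t_n$. The class $\varphi$ and the coprojection $t_n\to u$ give two elements of $[t_n,u]_{s_n}$ with the same image in $[t_n,hY]_{s_n}$. Apply Lemmas~\ref{lem:A}(iii) and~\ref{lem:cells}(ii) to $u\to Y$. By \eqref{eq:compact} we obtain a factorization $u\cof t_{n+1}\to Y$ through a test cofibration such that the two elements agree in $[t_n,t_{n+1}]_{s_n}$. This defines $f_{n+1}\to p$. The colimit of the resulting ladder is a weak equivalence by Lemma~\ref{lem:criterion}.
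\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
If the model structure exists, then Lemma~\ref{lem:A}(ii) holds, and hence so does (A).

Conversely, assume (A). We use the recognition theorem \cite[Theorem 11.3.1]{Hir03}. All objects of $\Ind(\C)$ are small. The weak equivalences satisfy two out of three and are closed under retracts and filtered colimits. The members of $J$ are relative $I$-cell complexes, and they are weak equivalences in $\cL$. So by Lemma~\ref{lem:pushout}, relative $J$-cell complexes are both $I$-cofibrations and weak equivalences. An $I$-injective map is $J$-injective, and it is a weak equivalence by Lemma~\ref{lem:A}. A $J$-injective weak equivalence is $I$-injective by Lemma~\ref{lem:ladder}.
\end{proof}

\section{Comparison to the \texorpdfstring{$\infty$}{infinity}-categorical ind-completion}\label{sec:infty}

By the definition of the weak equivalences, $h$ induces a functor $h_\infty\colon\Ind(\C)_\infty\to\Ind(\A)$.

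\begin{theorem}\label{thm:infty}
Assume \textup{(A)}. Then $h_\infty$ is an equivalence if and only if \textup{(B)} holds.
\end{theorem}

We need one lemma, which does not use (A).

\begin{lemma}\label{lem:exact}
If $X\to Y$ lies in $\cL$ and $X'$ is a filtered colimit of test objects, then $h$ preserves the pushout of any span $X'\leftarrow X\to Y$.
\end{lemma}

\begin{proof}
Write $X\to Y$ as the colimit of test cofibrations $s_i\cof t_i$. The pushout square is the filtered colimit of those of the spans $X'\leftarrow s_i\cof t_i$. Each of these is a filtered colimit of pushout squares of spans $x\leftarrow s_i\cof t_i$ of test objects. The latter are pushouts in $\A$ by (F1), and hence in $\Ind(\A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
Suppose that $h_\infty$ is an equivalence, and let $a\in\A_{s/}$ for a test object $s$. By (F2) for the completed model structure, $a\simeq hZ$ under $s$ for some map $s\to Z$. By Lemmas~\ref{lem:A} and~\ref{lem:cells} we may assume that $s\to Z$ is a filtered colimit of test cofibrations $s\cof t$. The equivalence $a\to hZ$ factors through one of these, which proves (B).

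Conversely, assume (B). We check the hypotheses of Lemma~\ref{lem:approx}. The functor $h_\infty$ is conservative and preserves the initial object. By (F2), every span in $\Ind(\C)_\infty$ is equivalent to a span of cofibrations between cofibrant objects. So $h_\infty$ preserves pushouts by (F1) and Lemmas~\ref{lem:cells} and~\ref{lem:exact}.

Let $X_0$ be cofibrant and let $\psi_0\colon hX_0\to G$ be a map in $\Ind(\A)$. Given $\psi_n\colon hX_n\to G$ with $X_n$ cofibrant, consider all triples consisting of a test cofibration $s\cof t$, a map $s\to X_n$ and a class $\tau\in[t,G]_s$. Form $X_{n+1}$ by attaching to $X_n$ one copy of $t$ for each triple. Since $h$ preserves filtered colimits, Lemma~\ref{lem:exact} shows that $hX_{n+1}$ is the coproduct under $hX_n$ of the objects $hX_n\sqcup_st$. Hence $\psi_n$ extends to a map $\psi_{n+1}\colon hX_{n+1}\to G$ that restricts to $\tau$ on each cell. Put $Z=\colim_nX_n$, and let $\psi\colon hZ\to G$ be the induced map under $hX_0$.

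It remains to show that $\psi$ is an equivalence, for which we use Lemma~\ref{lem:whitehead}. Let $a\to b$ and $a\to hZ$ be given. By Lemma~\ref{lem:cells}(i), the second map factors through a map $s\to X_n$ from a test object. Put $b'=s\sqcup_ab$ and let $\beta\in[b',G]_s=[b,G]_a$. By (B) there are a test cofibration $s\cof t$ and maps $i\colon b'\to t$ and $r\colon t\to b'$ under $s$ with $ri\simeq\id$. A cell $t\to X_{n+1}$ was attached for the class $\beta r$, and its composite with $i$ gives a preimage of $\beta$ in $[b',hZ]_s$.
\end{proof}

Although the maps in $J$ need not have compact domains, the fibrant objects can be recognized with test cofibrations alone.

\begin{proposition}\label{prop:fibrant}
Assume \textup{(A)} and \textup{(B)}. An object $X$ of $\Ind(\C)$ is fibrant if and only if, for every test cofibration $s\cof t$ and every $s\to X$, each class in $[t,hX]_s$ is represented by a map $t\to X$ under $s$. Consequently, fibrant objects are closed under filtered colimits. If $\E$ is a model category, they include the objects of $\C$ that are fibrant in $\E$.
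\end{proposition}

\begin{proof}
By Theorem~\ref{thm:infty} and (F2), $[t,hX]_s$ is the set of morphisms $t\to X$ in $\Ho(s/\Ind(\C))$. So fibrant objects satisfy the condition.

Conversely, suppose that $X$ satisfies it. Choose a trivial cofibration $j\colon X\to X'$ with $X'$ fibrant, and a path object $(p_0,p_1)\colon P\fib X'\times X'$. Form $X\times_{X'}P$ using $p_0$, and let $q\colon X\times_{X'}P\to X'$ be induced by $p_1$. We claim that $q$ is a trivial fibration. A lifting problem against a test cofibration $s\cof t$ consists of maps $x\colon s\to X$, $H\colon s\to P$ and $y\colon t\to X'$ with $p_0H=jx$ and $p_1H=y|_s$. Since $p_1$ is a trivial fibration, $H$ extends to $H'\colon t\to P$ with $p_1H'=y$. By assumption, $x$ extends to $x'\colon t\to X$ with $jx'$ homotopic to $p_0H'$ under $s$. The maps $(jx',y)$ and $(p_0H',y)$ into $X'\times X'$ are then homotopic under $s$. The second lifts to $P$ under $s$, so the first does too, by the covering homotopy property. This solves the lifting problem.

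Now $j$ factors through $q$ by means of constant paths. Lifting $j$ against $q$ gives a retraction of $j$, so $X$ is fibrant. The last two assertions follow from \eqref{eq:compact} and from (F2) for $\E$, respectively.
\end{proof}

\section{Quillen pairs}\label{sec:quillen}

In this section $\E$ is a model category. The functor $U\colon\Ind(\C)\to\E$ that takes colimits has a right adjoint $e\mapsto\widehat e=\Hom(-,e)|_\C$. Note that $\widehat c=c$ for $c\in\C$.

\begin{proposition}\label{prop:quillen}
Assume \textup{(A)}. Then $U$ is left Quillen. If $\E$ is simplicial and $\C$ is closed under finite tensors, then the completed model structure and this Quillen pair are simplicial.
\end{proposition}

\begin{proof}
The functor $U$ sends $I$ to cofibrations, so it preserves cofibrations. Let $f\colon s_\infty\to t_\infty$ be in $J$. The object $Ut_\infty$ is the colimit of a sequence of cofibrations between cofibrant objects, hence a homotopy colimit. So for every $e\in\E$,
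\[\Map_{\E_\infty}(Ut_\infty,e)\simeq\lim_n\Map_{\E_\infty}(t_n,e)\simeq\Map_{\Ind(\A)}(ht_\infty,he),\]
and likewise for $s_\infty$. As $hf$ is an equivalence, $Uf$ is a weak equivalence.

In the simplicial case, $\Ind(\C)$ is tensored and cotensored and the adjunction is enriched \cite[\S2.2 and Lemma 7.1]{BM20}. If $t$ is a test object and $K$ is a finite simplicial set, then $t\otimes K$ is a test object, since it is a finite homotopy colimit of copies of $t$. So the pushout-product of a test cofibration with an inclusion $K\to L$ of finite simplicial sets is a test cofibration, which is trivial if $K\to L$ is a horn inclusion. Now let $f\in J$. The factorizations provided by Lemma~\ref{lem:criterion} involve only cofibrant objects of $s_n/\E$, so they are preserved by the left Quillen functor $-\otimes K\colon s_n/\E\to(s_n\otimes K)/\E$. By the same lemma, the cofibration $f\otimes K$ is trivial, and so is $f\otimes L$. The pushout-product of $f$ with $K\to L$ is then trivial by two out of three.
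\end{proof}

\begin{proposition}\label{prop:derived}
Give $\Ind(\C)$ any model structure with the weak equivalences of Section~\ref{sec:ind}. Suppose that the objects of $\T$ are cofibrant, $U$ is left Quillen and $h_\infty$ is an equivalence. Then $\mathbb LU\simeq\lambda h_\infty$, where $\lambda\colon\Ind(\A)\to\E_\infty$ is the colimit preserving extension of the inclusion. Hence $h_\infty$ identifies the right derived functor of $e\mapsto\widehat e$ with $e\mapsto he$.
\end{proposition}

\begin{proof}
The functor $\lambda$ is left adjoint to $e\mapsto he$. The functor $\lambda h$ on $\Ind(\C)$ preserves filtered colimits, so it is left Kan extended from $\C$. The counits $\lambda hc\to c$ therefore extend to a natural map $\lambda hX\to UX$. Restricting to cofibrant $X$ gives a natural map $\lambda h_\infty\to\mathbb LU$. Both functors preserve colimits, and the map is an equivalence on $\T$, which generates $\Ind(\A)$ under colimits. The last assertion follows by passing to right adjoints.
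\end{proof}

We can now show that a different choice of generators in $\C$ does not avoid the two conditions.

\begin{proposition}\label{prop:necessary}
Let $\M$ be a model structure on $\Ind(\C)$ satisfying the hypotheses of Proposition~\ref{prop:derived}. If $\M$ has sets of generating cofibrations and generating trivial cofibrations that consist of maps in $\C$, then \textup{(A)} and \textup{(B)} hold.
\end{proposition}

\begin{proof}
Let $c\in\C$ be cofibrant in $\M$. We first show that $c$ is a test object. As $\M$ is combinatorial, any directed diagram in $\M_\infty$ comes from a diagram $\{X_k\}$ in $\M$ \cite[Proposition 1.3.4.25]{Lur17}. Its strict colimit is a colimit in $\M_\infty$, because $h$ preserves it. Choose simplicial resolutions of the $X_k$ functorially. Filtered colimits in $\M$ preserve finite limits, fibrations and weak equivalences, so the colimit of these resolutions is a resolution of $\colim_kX_k$. Applying $\Hom(c,-)$ shows that $c$ is compact in $\M_\infty$. Hence $hc$ is a retract of an object of $\A$, and so is $c\simeq\lambda hc$ in $\E_\infty$. Since $c=Uc$ is cofibrant in $\E$, it is a test object.

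Let $I'$ be the set of $\M$-cofibrations between $\M$-cofibrant objects of $\C$; we have just seen that $I'\subseteq I$. Attaching a generating cofibration of $\M$ to the target of a map in $I'$ gives another map in $I'$. The induction in the proof of Lemma~\ref{lem:cells}(i) thus shows that every cofibration between cofibrant objects of $\M$ is a filtered colimit of maps in $I'$, and so lies in $\cL$.

Given a map $s\to X$ from a test object, choose in $\M$ a cofibrant replacement $Q\we s$ and a factorization $Q\cof Z\we X$. Then $s\to s\cup_QZ$ lies in $\cL$ by Lemma~\ref{lem:cells}(ii), and $Z\to s\cup_QZ$ is a weak equivalence by Lemma~\ref{lem:exact}. So $s\to s\cup_QZ\to X$ is a factorization as in Lemma~\ref{lem:A}(iii), and (A) holds. Condition (B) follows from Theorem~\ref{thm:infty}, since $h_\infty$ depends only on the weak equivalences.
\end{proof}

\section{The dual model structure on \texorpdfstring{$\Pro(\C)$}{Pro(C)}}\label{sec:pro}

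We return to the notation of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorems~\ref{thm:ind} and~\ref{thm:infty} and Propositions~\ref{prop:fibrant}, \ref{prop:quillen} and~\ref{prop:derived} to $\C^{op}\subseteq\E^{op}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BS}]
Take $\E=\C$ and let $\T$ consist of all fibrant objects, so that $\gen=\C_\infty$. Factoring $c\to s$ and $a\to s$ as a weak equivalence followed by a fibration proves (A) and (B). Now apply the duals of Theorems~\ref{thm:ind} and~\ref{thm:infty}.
\end{proof}

From now on $\E$ is a model category. The following criterion contains cases (a) and (b) of Theorem~\ref{thm:cases}; for (a), take $F=G=\id$.

\begin{proposition}\label{prop:adjoint}
Suppose that every fibrant object of $\C$ has a path object in $\C$. Suppose that $F:\E\rightleftarrows\E:G$ is a Quillen pair with a natural weak equivalence $\varepsilon\colon F\to\id$, such that $Fc$ is cofibrant for every $c\in\C$ and $Gt\in\C$ for every fibrant $t\in\C$. Then \textup{(A)} and \textup{(B)} hold for every $\T$. Moreover, the trivial test fibrations generate the trivial fibrations of $\Pro(\C)$.
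\end{proposition}

\begin{proof}
The mapping path object construction factors any map between test objects as a weak equivalence followed by a test fibration.

\emph{Step 1: representing maps.} Let $s$ be a test object, and let $s\to Gs$ be adjoint to $\varepsilon_s$. There is a Quillen pair $F_s\dashv G_s$ from $\E/s$ to itself, given by
\[F_s(x\to s)=(Fx\to x\to s),\qquad G_s(y\to s)=(Gy\times_{Gs}s\to s).\]
Let $\eta\colon\id\to G_s$ be adjoint to $\varepsilon\colon F_s\to\id$. For $x$ cofibrant and $y$ fibrant in $\E/s$, composition with $\eta_y$ corresponds on homotopy classes to the bijection $\varepsilon_x^*\colon[x,y]\to[F_sx,y]$. So $\eta_y$ is a weak equivalence. In particular, if $t\fib s$ is a test fibration, then so is $G_st\fib s$.

Let $c\in\C/s$ and let $\varphi\colon c\to t$ be a morphism in $\Ho(\E/s)$. We claim that $\eta_t\varphi$ is represented by a map $c\to G_st$ over $s$. Represent $\varphi\varepsilon_c$ by $g\colon F_sc\to t$, and let $\bar g\colon c\to G_st$ be its adjoint. The maps $\bar g\varepsilon_c$ and $\eta_tg$ have adjoints $g\circ F\varepsilon_c$ and $g\circ\varepsilon_{Fc}$. These agree in $\Ho(\E/s)$, because $\varepsilon_c\circ F\varepsilon_c=\varepsilon_c\circ\varepsilon_{Fc}$ and $\varepsilon_c$ is invertible there. As $Fc$ is cofibrant, it follows that $\bar g\varepsilon_c=\eta_tg=\eta_t\varphi\varepsilon_c$ in $\Ho(\E/s)$. So $\bar g$ represents $\eta_t\varphi$. By the dual of \eqref{eq:compact}, the claim extends to pro-objects in place of $c$.

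\emph{Step 2: the two conditions.} Let $x\to s$ be a map in $\E_\infty$ between test objects. By Step 1 over the terminal object, its composite with $s\we Gs$ is represented by a map $x\to Gs$. Factor the latter as $x\we x'\fib Gs$ through a test fibration. Then $x'\times_{Gs}s\fib s$ is a test fibration, and it is equivalent to $x\to s$ in $(\E_\infty)_{/s}$.

Applying this to both legs of a cospan shows that the objects equivalent to test objects are closed under finite limits in $\E_\infty$. So are their retracts, since a cospan of retracts of test objects is a retract of a cospan of test objects. Hence every $a\in\gen$ is a retract of a test object $x$. Given $a\to s$, regard $x$ as an object over $s$ through the retraction $x\to a$. Then $a$ is a retract of $x$ over $s$, and $x\to s$ is equivalent to a test fibration $t\fib s$. This proves (B). Given also $\alpha\colon c\to a$ in $\Ho(\E/s)$, Step 1 represents the composite $c\to a\to t\to G_st$ by a map over $s$. The morphism $\alpha$ factors through this map, which proves (A).

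\emph{Step 3: the trivial fibrations.} We show that every map of arrows from a weak equivalence $f\colon X\to Y$ in $\Pro(\C)$ to a test fibration $t\fib s$ factors through a trivial test fibration. This takes the place of Lemma~\ref{lem:ladder}, so the dual of the proof of Theorem~\ref{thm:ind} then applies with the trivial test fibrations in place of $J$.

Write $x\colon X\to t$ for the given map. As $f$ is a weak equivalence, Step 1 gives a test fibration $t'\fib s$, a weak equivalence $w\colon t\to t'$ over $s$, and a map $y\colon Y\to t'$ over $s$, such that $yf\simeq wx$ in $\Pro(\gen)_{/s}$. Put $u=t\times_st'$, and regard $X$ and $t$ as objects over $u$ by means of $(x,yf)$ and $(\id,w)$. The homotopy makes $x$ into a map $hX\to t$ in $\Pro(\gen)_{/u}$. Factor $t\to u$ and apply Step 1 over $u$. This gives a factorization $t\we v\fib u$ through a test fibration, and a map $X\to v$ over $u$. The composite $v\fib u\fib t'$ is a trivial test fibration, and the given square factors through it.
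\end{proof}

The remaining assertion of Theorem~\ref{thm:cases} for general $\E$ is the following.

\begin{proposition}\label{prop:proper}
If $\E$ is left proper, then $\C$ is contained in a small full subcategory $\C'$ of $\E$, closed under finite limits, such that $(\C',\T)$ satisfies \textup{(A)} and \textup{(B)}.
\end{proposition}

\begin{proof}
Let $\alpha\colon c\to a$ be as in (A), where we may assume that $a\to s$ is a fibration. Represent $\alpha$ by a map $Q\to a$ over $s$ from a cofibrant replacement $Q\we c$, and factor this map as $Q\cof a'\we a$. By left properness, $a'\to c\cup_Qa'$ is a weak equivalence. A factorization $c\cup_Qa'\we t\fib s$ therefore gives a map $c\to t$ that is isomorphic to $\alpha$ under $c$ in $\Ho(\E/s)$.

The $\infty$-category $\gen$ is small and does not depend on $\C$. So up to isomorphism, there is only a set of instances of (A) and (B) for $\C$. Adjoin to $\C$ an object $t$ as above for each instance of (A), and a fibrant replacement of $a$ in $\E/s$ for each instance of (B). Then close under finite limits. Repeat this countably often and let $\C'$ be the union.
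\end{proof}

\section{Example: presheaves of profinite sets}\label{sec:presheaves}

Let $K$ be a small category with finite hom sets. A presheaf on $K$ is \emph{lean} if it is degreewise finite and right Kan extended from a finite full subcategory. The lean presheaves form a small category $\mathbf L$ closed under finite limits. By the dual of \cite[Theorem 2.3]{BM20}, $\Pro(\mathbf L)$ is the category of presheaves of profinite sets on $K$.

\begin{theorem}\label{thm:presheaves}
Let $\E$ be a model structure on the presheaves on $K$ in which every cofibration is a monomorphism. Suppose that there are degreewise finite presheaves $N$ and $L$, with $N\to *$ and $L\to *$ trivial fibrations, such that
\begin{enumerate}[(i)]
\item every monomorphism whose target admits a map to $N$ is a cofibration;
\item there is a monomorphism $*\sqcup *\to L$.
\end{enumerate}
Then Proposition~\ref{prop:adjoint} applies to $\C=\mathbf L$. In particular, \textup{(A)} and \textup{(B)} hold for every collection $\T$ of lean fibrant presheaves.
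\end{theorem}

\begin{proof}
We first note that the exponential $t^D$ is lean if $t$ is lean and $D$ is degreewise finite; compare \cite[\S2.2]{BM21}. Indeed, $t$ is right Kan extended from a full subcategory $S$ exactly when $\Hom(-,t)$ inverts the maps that are isomorphisms on $S$, and $-\times D$ preserves such maps. If $S$ is finite, then $t^D(k)=\Hom((k\times D)|_S,t|_S)$ is finite.

Put $F=-\times N$ and $G=(-)^N$. The projections $X\times N\to X$ are trivial fibrations, so $F$ preserves weak equivalences. By (i), $F$ preserves cofibrations and takes cofibrant values. We have seen that $G$ preserves $\mathbf L$. All of this also holds with $N\times L$ in place of $N$.

It remains to find a lean path object for a lean fibrant presheaf $t$. The pushout-product of a trivial cofibration with the monomorphism $N\sqcup N\to N\times L$ is a cofibration by (i), and it is trivial by two out of three. Hence $t^{N\times L}\to t^N\times t^N$ is a fibration. The maps $t\to t^N$ and $t\to t^{N\times L}$ are weak equivalences between fibrant objects, by the argument given for $\eta$ in Proposition~\ref{prop:adjoint}. So the pullback of this fibration along $t\times t\to t^N\times t^N$ is a lean path object for $t$.
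\end{proof}

A presheaf $L$ as in the theorem exists under mild conditions on $K$ alone, since every injective presheaf is trivially fibrant. If each representable has finitely many subobjects, take the subobject classifier. If every object of $K$ receives a map from one of finitely many objects $k_1,\dots,k_r$, take $L(k)=\prod_i\{0,1\}^{\Hom(k_i,k)}$.

\begin{example}
If the cofibrations are the monomorphisms, take $N=*$. This proves case (c) of Theorem~\ref{thm:cases} and completes the proof of that theorem. For instance, every Cisinski model structure on cubical sets has a profinite version, which presents $\Pro(\gen)$.
\end{example}

\begin{example}
Consider a model structure on dendroidal sets whose cofibrations are the normal monomorphisms. Every tree receives a map from the tree without vertices, so $L$ exists. Condition (i) holds for any normal $N$, since a group acts freely on any set that maps equivariantly to a free one. To construct $N$, filter the trees by their size as in \cite[\S2.2]{BM21}. Start from the empty presheaf, and at stage $n$ attach a cell along every map from the boundary of a tree of size $n$. Each stage adds finitely many cells and leaves the values on smaller trees unchanged. So the union $N$ is normal, degreewise finite and trivially fibrant.

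Take the operadic model structure and let $\T$ consist of all lean $\infty$-operads. We recover the model structure of \cite[Theorem A]{BM21}, since the generating sets agree. Theorem~\ref{thm:main} describes its underlying $\infty$-category directly; in \cite[Theorem C]{BM23} this is done by way of dendroidal spaces. Any smaller collection $\T$ is allowed as well.
\end{example}

\begin{example}
Let $D$ be a finite category. Let $\E$ be the projective model structure on $\sSet^D$ or a left Bousfield localization of it, and let $\C$ consist of the diagrams of lean simplicial sets. Path objects are given by cotensors. The bar construction $FX(d)=\operatorname{hocolim}_{d'\to d}X(d')$ is a left Quillen cofibrant replacement functor, with right adjoint $Gt(d)=\operatorname{holim}_{d\to d'}t(d')$. This homotopy limit is a finite limit of cotensors by nerves of finite categories, so $G$ preserves $\C$. Hence Proposition~\ref{prop:adjoint} applies.
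\end{example}

\section{Counterexamples}\label{sec:counter}

We state the counterexamples for ind-categories, in the notation of Section~\ref{sec:ind}. Their opposites give the versions for pro-categories.

\begin{proposition}\label{prop:counter}
There are a proper combinatorial simplicial model category $\E$, a small full subcategory $\C$ closed under finite colimits and finite tensors, and a collection $\T$ of two cofibrant objects of $\C$, with the following property. No model structure $\M$ on $\Ind(\C)$ for which $U$ is left Quillen satisfies any one of these conditions:
\begin{enumerate}[(i)]
\item $\M$ is simplicial, and its weak equivalences are the maps that induce weak equivalences on the simplicial hom sets out of all $t\in\T$;
\item the weak equivalences of $\M$ are those of Section~\ref{sec:ind};
\item $\M$ is simplicial, the objects of $\T$ are cofibrant, and the weak equivalences are the maps inverted by $\Map_{\M_\infty}(t,-)$ for all $t\in\T$.
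\end{enumerate}
\end{proposition}

\begin{proof}
Let $\E=(\partial\Delta^1/\sSet)\times\sSet\times\sSet$, with the Kan--Quillen model structure in each factor. An object is a triple $(X,Y,Z)$ in which $X$ has marked vertices $x_0$ and $x_1$. Let $\C$ consist of the triples of finite simplicial sets for which
\[Y=\varnothing,\quad\text{or}\quad Z\neq\varnothing,\quad\text{or}\quad X\text{ has a $1$-simplex from $x_0$ to $x_1$}.\]
The first property is stable under colimits and tensors, and the other two pass from the source of a map to its target. So $\C$ is closed under finite colimits and finite tensors. It contains the objects
\begin{gather*}
t_0=(\partial\Delta^1\sqcup\Delta^0,\varnothing,\varnothing),\qquad t_1=(\Delta^1,\Delta^0,\varnothing),\qquad e=(\Delta^0,\Delta^0,\varnothing),\\
c=(\Lambda^2_1,\Delta^0,\Delta^0),\qquad c'=(\Delta^2,\Delta^0,\Delta^0),
\end{gather*}
where $c$ and $c'$ are marked at the vertices $0$ and $2$. Put $\T=\{t_0,t_1\}$. The inclusion $c\to c'$ is a pushout of $t_0\otimes\Lambda^2_1\to t_0\otimes\Delta^2$. There is a map $t_1\to c'$, but no map $t_1\to c$.

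Suppose that (i) holds. The simplicial hom set from $t_0$ to itself is discrete, so $\id_{t_0}$ lifts to any cofibrant replacement of $t_0$. Thus $t_0$ is cofibrant, and $c\to c'$ is a trivial cofibration. But the simplicial hom set from $t_1$ to $c$ is empty and the one from $t_1$ to $c'$ is not, a contradiction.

Suppose that (ii) or (iii) holds. Let $Q=\{(X_i,Y_i,Z_i)\}\to c$ be a cofibrant replacement in $\M$. In both cases $c\to c'$, and hence $Q\to c'$, is a weak equivalence. In case (ii) this shows that $hQ(t_1)$ is nonempty. In case (iii) it gives a map $t_1\to Q$ in $\Ho(\M)$, and so a map $t_1\to UQ$ in $\Ho(\E)$. Either way, some $Y_i$ is nonempty.

The object $e$ is fibrant in $\E$, so $e=\widehat e$ is fibrant in $\M$. Both spaces $\Map_{\E_\infty}(t_0,e)$ and $\Map_{\E_\infty}(t_1,e)$ are contractible. So $e\to *$ is a weak equivalence of $\M$, by definition in case (ii) and by the derived adjunction in case (iii). It is thus a trivial fibration, and there is a map $Q\to e$. Hence every $Z_i$ is empty. Finally, no $X_i$ has a $1$-simplex from $x_0$ to $x_1$, because $X_i$ maps to $\Lambda^2_1$. By the definition of $\C$, every $Y_i$ is empty, a contradiction.
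\end{proof}

\begin{example}
Properness cannot be omitted from Proposition~\ref{prop:proper}. Let $\E=\C$ be the lattice $\{0,x,t,1\}$ in which $x$ and $t$ are incomparable. It has a model structure in which all maps are cofibrations, $x\to1$ is the only weak equivalence other than the identities, and all maps except $x\to1$ are fibrations. For $\T=\{t\}$ the test objects are $0$ and $t$, and only $0$ maps to $x$. The morphism $t\to1\cong x$ in $\Ho(\E)$ does not factor through $0$. So (A) fails, and $\C$ cannot be enlarged.
\end{example}

\begin{example}\label{ex:admissible}
We give a small weak cofibration category that is not ind-admissible. Let $\C$ be the set of pairs $(n,k)\in\mathbb N\times\{0,1,2\}$ such that $n$ is even if $k=0$ and odd if $k=2$, with the product order. It has least element $(0,0)$. Joins are coordinatewise maxima, with $n$ rounded up to an odd number when $k=2$. The weak equivalences are the maps that preserve $n$. The cofibrations are all maps except those from an object with $k\leq1$ to one with $k=2$.

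Cofibrations are closed under composition and pushout. Apart from identities, the trivial cofibrations are the maps $(n,0)\to(n,1)$, and a pushout of such a map is of the same form or an identity. A map $(n,k)\to(n',2)$ with $k\leq1$ factors as $(n,k)\cof(n',1)\we(n',2)$. So $\C$ is a weak cofibration category.

Let $X_k$ be the ind-object formed by the elements with second coordinate $k$. Restricting to even $n$ presents $X_0\to X_1$ as a levelwise weak equivalence, and restricting to odd $n$ does the same for $X_1\to X_2$. In any level presentation of the composite $X_0\to X_2$, the sources have $k=0$ and the targets eventually have $k=2$. By parity, no map between such objects is a weak equivalence. Hence $\C^{op}$ is not pro-admissible, although Theorem~\ref{thm:BS} applies to it.
\end{example}

\end{document}
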